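# A short proof of the factorization theorem for coboundary dynamical Poisson groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of L.-C. Li's factorization theorem, which solves the flows of central Hamiltonians on a coboundary dynamical Poisson groupoid. A change of unknowns turns the factorization problem into a single ordinary differential equation, from which existence, uniqueness and the solution formula are read off. The argument is valid for as long as the flow exists, and requires no simple connectivity. We illustrate it with a hyperbolic spin Ruijsenaars-Schneider model.

## 1. Introduction

Lax equations attached to a constant solution of the modified Yang-Baxter equation can be integrated by factoring a one-parameter subgroup (see, for example, [S], [STS1], [STS2], [STS3]). When the r-matrix is dynamical, the Poisson Lie group is replaced by a coboundary dynamical Poisson groupoid of Etingof and Varchenko [EV], and Li discovered that the method survives in this setting. His factorization theorem [L1, Theorem 4.9] and its Lie algebroid counterpart have been used to solve spin Ruijsenaars-Schneider and spin Calogero-Moser systems [L1], [L2], [L3]. For the Calogero-Moser systems associated with Alekseev-Meinrenken r-matrices, Fehér and Pusztai [FP] showed that the groupoids can be bypassed by projecting geodesics. For a general r-matrix, we know of no proof other than Li's.

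That proof consists of three separate arguments:

- (a) For uniqueness, a global statement about a homogeneous space [L1, Corollary 4.8] is used to show that two factorizations differ by a curve in a subgroup $H$. Equivariance then forces this curve to be constant.
- (b) The solution formula is verified by differentiation in the groupoid.
- (c) For existence, the two factors are built from a solution of Hamilton's equation, and a conservation law is used to identify their quotient.

The purpose of this paper is to replace these arguments by one observation. The relation $k_+k_-^{-1}=e^{-t\xi}$ is solved outright by
$$k_\pm=e^{\mp t\xi/2}\,k,$$
and the remaining conditions on $k_\pm$ are then *equivalent* to an initial value problem for $k$ and the dynamical variable. Existence and uniqueness are therefore those of an ordinary differential equation, and Hamilton's equation follows by differentiating $k^{-1}g_0k$. The homogeneous space and the curve in $H$ never appear. This has a second advantage, since [L1, Corollary 4.8] does not hold globally (Remark 4.1).

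Identifying the logarithmic derivatives of the factors by differentiating the factorization is classical [STS3]. The construction of factors from differential equations appears in [L1] and, for constant r-matrices, in [So, §2.4.1]. Our contribution is the substitution above and the resulting equivalence. Apart from standard facts on differential equations, we quote only the Lie theory of groupoids, which is needed to define the subgroupoid appearing in the theorem.

The paper is organized as follows. Section 2 fixes the setting and verifies that this subgroupoid is defined. Section 3 states and proves the theorem. Section 4 treats an example.

## 2. Coboundary dynamical Poisson groupoids and their Hamiltonian flows

Let $H\subset G$ be connected Lie groups with Lie algebras $\iota:\mathfrak h\hookrightarrow\mathfrak g$, and let $U\subset\mathfrak h^*$ be connected, open and $Ad_H^*$-invariant. We identify $\mathfrak g^*$ with $\mathfrak g$ through a nondegenerate invariant symmetric pairing $(\cdot,\cdot)$. Complex groups are included by taking real parts of the pairing and of the Hamiltonian. Translations in $G$ are written in matrix notation, $\partial_\lambda$ is the derivative along $\lambda\in\mathfrak h^*$, and $\langle ad_Z^*q,Z'\rangle=\langle q,[Z,Z']\rangle$.

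Let $R:U\to \mathrm{End}(\mathfrak g)$ be smooth, pointwise skew-symmetric and $H$-equivariant. The infinitesimal form of equivariance is
$$(\partial_{ad_Z^*q}R)A=R[Z,A]-[Z,RA],\qquad Z\in\mathfrak h,\ A\in\mathfrak g. \tag{2.1}$$
Put $R^\pm=R\pm \mathrm{id}$ and $[A,B]_R=[RA,B]+[A,RB]$. Define $W(A,B)\in\mathfrak h$ by $\langle\lambda,W(A,B)\rangle=((\partial_\lambda R)A,B)$. We assume the modified dynamical Yang-Baxter equation (mDYBE):
$$[RA,RB]-R[A,B]_R+(\partial_{\iota^*A}R)B-(\partial_{\iota^*B}R)A+W(A,B)=-[A,B]. \tag{2.2}$$

The Poisson groupoid of [EV] is $\Gamma=U\times G\times U$, with product $(u,g,v)(v,g',w)=(u,gg',w)$. For a smooth central function $f$ on $G$, set $(Df(g),Y)=\frac{d}{ds}\big|_{s=0}f(e^{sY}g)$. Centrality gives
$$Df(k^{-1}gk)=Ad_{k^{-1}}Df(g),\qquad\text{and in particular}\qquad Ad_gDf(g)=Df(g). \tag{2.3}$$
On the gauge group bundle $\{(u,g,u)\}$, the Hamiltonian $(u,g,v)\mapsto f(g)$ generates the equation
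$$\dot u=-\tfrac12\iota^*Df(g),\qquad \dot g=\tfrac12\bigl(R(u)Df(g)\bigr)g-\tfrac12\,g\bigl(R(u)Df(g)\bigr). \tag{2.4}$$
This is equation (4.8) of [L1] in components, and it is the equation to be solved.

The Lie algebroid $A\Gamma$ has fiber $\mathfrak g\times\mathfrak h^*$, anchor $(X,\lambda)\mapsto\lambda$, and bracket
$$[(X,\lambda),(X',\lambda')]=(\partial_\lambda X'-\partial_{\lambda'}X+[X,X'],\ \partial_\lambda\lambda'-\partial_{\lambda'}\lambda).$$
For a curve $\gamma=(u_0,k(t),u(t))$, left translation of the velocity to the units gives $\gamma^{-1}\dot\gamma=(k^{-1}\dot k,\dot u)$. Also $\exp\{t(\xi,0)\}(u_0)=(u_0,e^{t\xi},u_0)$ for $\xi\in\mathfrak g$.

The dual algebroid $A^*\Gamma$ has fiber $\mathfrak g\times\mathfrak h$ and anchor $(A,Z)\mapsto\iota^*A-ad_Z^*q$. Its bracket (see [BKS] and [L2, (2.7)]) is given on constant sections by
$$\begin{aligned}
[(A,0),(B,0)]&=([A,B]_R,\,W(A,B)),\\
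[(0,Z),(A,0)]&=(-[Z,A],\,0),\\
[(0,Z),(0,Z')]&=(0,\,-[Z,Z']).
\end{aligned}$$
Define $\mathcal R^\pm:A^*\Gamma\to A\Gamma$ by
$$\mathcal R^\pm_q(A,Z)=(R^\pm(q)A-Z,\ \iota^*A-ad_Z^*q).$$
Let $P=\Gamma\times_{U\times U}\Gamma$ be the groupoid of pairs of arrows with the same endpoints. The next fact is due to Li [L1, Proposition 4.4 and Theorem 4.6]. We include a complete verification.

**Proposition 2.1.** *The map $(\mathcal R^+,\mathcal R^-)$ is an injective morphism from $A^*\Gamma$ to the Lie algebroid of $P$.*

*Proof.* The difference $\mathcal R^+(A,Z)-\mathcal R^-(A,Z)=(2A,0)$ determines $A$, and either term then determines $Z$. This proves injectivity. Since $\mathcal R^\pm$ preserve anchors, the Leibniz rule reduces the bracket condition to constant sections.

Write $W=W(A,B)$. By (2.2),
$$[\mathcal R^\pm(A,0),\mathcal R^\pm(B,0)]=(R^\pm[A,B]_R-W,\ 0).$$
This equals $\mathcal R^\pm([A,B]_R,W)$, because (2.1) gives, for all $Z\in\mathfrak h$,
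$$\langle ad_W^*q,Z\rangle=-\langle ad_Z^*q,W\rangle=([Z,RA]-R[Z,A],B)=([A,B]_R,Z).$$
The other two cases, the first of which uses (2.1), are
$$\begin{aligned}
[\mathcal R^\pm(0,Z),\mathcal R^\pm(A,0)]&=\bigl(-(\partial_{ad_Z^*q}R)A-[Z,R^\pm A],\ ad_Z^*\iota^*A\bigr)=\mathcal R^\pm(-[Z,A],0),\\
[\mathcal R^\pm(0,Z),\mathcal R^\pm(0,Z')]&=\bigl([Z,Z'],\ ad^*_{[Z,Z']}q\bigr)=\mathcal R^\pm(0,-[Z,Z']).\qquad\square
\end{aligned}$$

We use three general facts [MM, Propositions 3.3–3.5]. A subalgebroid of an integrable Lie algebroid is integrable. An integrable Lie algebroid has a source-simply connected integration. A morphism between the Lie algebroids of two Lie groupoids integrates uniquely when the domain groupoid is source-simply connected.

Hence $A^*\Gamma$ has a source-simply connected integration $\Gamma^*$, and $(\mathcal R^+,\mathcal R^-)$ integrates to a morphism $\Phi:\Gamma^*\to P$. As in [L1], its image is denoted by $\mathrm{Im}(\mathcal R^+,\mathcal R^-)$. This is a subgroupoid of $P$, since $\Phi$ is the identity on $U$.

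## 3. The factorization theorem

**Theorem 3.1.** *Let $f$ be central, let $(u_0,g_0)\in U\times G$, and put $\xi=Df(g_0)$. Let $[0,T)$ be the maximal forward interval of existence of the solution of (2.4) with initial data $(u_0,g_0)$.*

*(a) There is a unique smooth curve*
$$(\gamma_+(t),\gamma_-(t))=\bigl((u_0,k_+(t),u(t)),\,(u_0,k_-(t),u(t))\bigr)\in P,\qquad 0\le t<T,$$
*such that*
$$\exp\{-t(\xi,0)\}(u_0)=\gamma_+(t)\gamma_-(t)^{-1}, \tag{3.1}$$
$$(\gamma_+^{-1}\dot\gamma_+,\ \gamma_-^{-1}\dot\gamma_-)\in(\mathcal R^+,\mathcal R^-)_{u(t)}(\mathfrak g\times\{0\}),\qquad \gamma_\pm(0)=(u_0,1,u_0). \tag{3.2}$$
*Every smooth solution of (3.1)–(3.2) on an interval $[0,T')$ is a restriction of this one.*

*(b) The solution of (2.4) is given by*
$$(u(t),g(t),u(t))=\gamma_\pm(t)^{-1}(u_0,g_0,u_0)\,\gamma_\pm(t).$$

*(c) The curve $(\gamma_+,\gamma_-)$ lies in $\mathrm{Im}(\mathcal R^+,\mathcal R^-)$.*

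*Proof.* **Step 1: the equivalent initial value problem.** Equation (3.1) says that $k_+k_-^{-1}=e^{-t\xi}$, that is, $e^{t\xi/2}k_+=e^{-t\xi/2}k_-$. Call this common value $k$. The solutions of (3.1) are then exactly the pairs
$$k_\pm=e^{\mp t\xi/2}k,$$
with $k$ and $u$ arbitrary. For such a pair,
$$k_\pm^{-1}\dot k_\pm=k^{-1}\dot k\pm X,\qquad\text{where}\quad X=-\tfrac12Ad_{k^{-1}}\xi .$$
The first condition in (3.2) asks that, for each $t$, there be an $A\in\mathfrak g$ with
$$k^{-1}\dot k\pm X=R(u)A\pm A,\qquad \dot u=\iota^*A .$$
Subtracting the two signs forces $A=X$. Hence (3.1)–(3.2) are equivalent to
$$\dot u=\iota^*X,\qquad k^{-1}\dot k=R(u)X,\qquad (u,k)(0)=(u_0,1). \tag{3.3}$$
Since $X$ is a smooth function of $k$, this is an autonomous initial value problem on $U\times G$. It has a unique maximal forward solution, defined on some interval $[0,T_1)$.

**Step 2: the flow.** Put $g=k^{-1}g_0k$. By (2.3), $e^{s\xi}$ commutes with $g_0$, so $g=k_\pm^{-1}g_0k_\pm$. Also by (2.3), $X=-\frac12Df(g)$. Therefore (3.3) gives
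$$\dot u=\iota^*X,\qquad \dot g=g\,(R(u)X)-(R(u)X)\,g,$$
which is (2.4). In particular $T_1\le T$.

Suppose that $T_1<T$. Then $u$ and $Y=-\frac12R(u)Df(g)$ extend smoothly to $[0,T)$. So does $k$, because the equation $k^{-1}\dot k=Y(t)$ on a Lie group is solvable on the whole interval where $Y$ is defined. Thus $(u,k)$ has a limit in $U\times G$ as $t\uparrow T_1$, contradicting maximality. Hence $T_1=T$, and (a) and (b) are proved.

**Step 3: the subgroupoid.** This is the usual integration of an algebroid path (compare [CF]). Write $\gamma=(\gamma_+,\gamma_-)$ and fix $t_0\in[0,T)$. For each $t$, regard $(X(t),0)$ as a constant section of $A^*\Gamma$. These sections define a time-dependent left invariant vector field on $\Gamma^*$. Let $\sigma$ be its local integral curve for which $\sigma(t_0)$ is the unit over $u(t_0)$.

Both $\gamma(t)$ and $\gamma(t_0)\Phi(\sigma(t))$ are integral curves of the left invariant field on $P$ defined by $(\mathcal R^+,\mathcal R^-)(X(t),0)$. They agree at $t_0$, so they agree near $t_0$. Consequently, membership of $\gamma(t)$ in the subgroupoid $\Phi(\Gamma^*)$ is locally constant in $t$. It holds at $t=0$, and hence on all of $[0,T)$. $\square$

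**Remark 3.2.** (a) Theorem 4.9 of [L1] asserts these conclusions for some $T>0$, with $G$ and $U$ simply connected, and with uniqueness among curves in $\mathrm{Im}(\mathcal R^+,\mathcal R^-)$. It is therefore contained in Theorem 3.1.

(b) Steps 1 and 2 use only the smoothness of $R$. Equivariance and the mDYBE enter through Proposition 2.1 alone, and are needed only for part (c).

(c) The same proof gives the Lie algebroid version (stated in [L3, Theorem 2.2.2]) for finite-dimensional $\mathfrak g$. For an invariant function $f$ on $\mathfrak g$, take $\xi=-2\,df(L_0)$ and $L=Ad_{k^{-1}}L_0=Ad_{k_\pm^{-1}}L_0$. Then $X=df(L)$, and (3.3) gives $\dot u=\iota^*df(L)$ and $\dot L=[L,R(u)\,df(L)]$.

## 4. A hyperbolic spin Ruijsenaars-Schneider model

In this section we show how the single unknown $k$ is computed in an example. Let $G=SL(n,\mathbb C)$ with the trace pairing, and let $H$ be the diagonal subgroup. Identify $\mathfrak h^*$ with $\mathfrak h$, so that $\iota^*$ takes the diagonal part of a matrix. Put
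$$U=\{q\in\mathfrak h:\ \mathrm{Re}\,q_1>\dots>\mathrm{Re}\,q_n\},$$
$$R(q)|_{\mathfrak h}=0,\qquad R(q)e_{ij}=-\coth(q_i-q_j)\,e_{ij}\quad(i\ne j).$$
Up to rescaling, this is the r-matrix of [L1, Example 5.2]. For $f=\mathrm{tr}$, equation (2.4) is the complex form of the system of Braden and Hone [BH].

Along a solution of (3.3),
$$k_-^{-1}\,\frac{d}{dt}\bigl(k_-e^{2u}k_+^{-1}\bigr)\,k_+=(R^-X)e^{2u}+2\dot u\,e^{2u}-e^{2u}(R^+X)=0 .$$
Indeed, the diagonal entries vanish because $\dot u=\iota^*X$, and the others vanish because $\coth a+1=e^{2a}(\coth a-1)$. Thus $k_-e^{2u}k_+^{-1}=e^{2u_0}$. Since $R(u)X$ has zero diagonal, we obtain
$$k\,e^{2u}k^{-1}=e^{-t\xi/2}\,e^{2u_0}\,e^{-t\xi/2},\qquad \iota^*(k^{-1}\dot k)=0. \tag{4.1}$$

The first equation determines $u(t)$ by diagonalization and continuity, and it determines $k(t)$ up to a right factor in $H$. The second fixes this factor. If $x(t)$ is any smooth curve in $G$ with $x(0)=1$ that satisfies the first equation in place of $k$, then
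$$k(t)=x(t)\exp\Bigl(-\int_0^t\iota^*(x^{-1}\dot x)\,d\tau\Bigr),\qquad g(t)=k(t)^{-1}g_0\,k(t).$$
This is a symmetric form of the solution in [L1, Section 5]. It also agrees with the description of such systems as projections of geodesic motion [FP], [Fe].

**Remark 4.1.** Corollary 4.8 of [L1] states that a factorization $\gamma_+\gamma_-^{-1}$ with $(\gamma_+,\gamma_-)\in\mathrm{Im}(\mathcal R^+,\mathcal R^-)$ is unique up to right multiplication of both factors by an arrow $(v,h,Ad_{h^{-1}}v)$, $h\in H$. This can fail far from the units, even though $G$ and $U$ are simply connected.

In the example above, take $n=2$, $f=\mathrm{tr}$ and $g_0=\mathrm{diag}(i,-i)$, so that $\xi=g_0$. The solution of (3.3) is $k=1$, $u=u_0-t\xi/2$, and it exists for all $t$. At $t=4\pi$ we have
$$\gamma_+=\gamma_-=(u_0,\,1,\,u_0-2\pi\xi).$$
By Theorem 3.1(c), this is a factorization of the unit $(u_0,1,u_0)$ within $\mathrm{Im}(\mathcal R^+,\mathcal R^-)$. It is not equivalent to the trivial factorization, because $H$ acts trivially on $U$. As Section 3 shows, the factorization theorem itself is unaffected.
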